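\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{shuffle}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Mon}{\mathfrak{M}_d}
\newcommand{\Cmp}{\mathsf{Cmp}}
\newcommand{\ec}{\mathsf{e}}
\newcommand{\Sig}{\mathsf{SS}}
\newcommand{\evZ}{\mathsf{evZ}}
\newcommand{\evC}{\mathsf{evC}}
\newcommand{\Zero}{\mathsf{Zero}}
\newcommand{\warp}{\mathsf{warp}}
\newcommand{\pack}{\operatorname{pack}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qSh}{\operatorname{qSh}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\qs}{\mathbin{\overset{\mathsf{qs}}{\shuffle}}}
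\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tu}[1]{\boldsymbol{#1}}
\newcommand{\w}[1]{\mathtt{#1}}
\newcommand{\DEF}[1]{\textbf{#1}}

\title{Two-parameter quasi-shuffles via pairs of preorders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diehl and Schmitz proved that matrix compositions form a Hopf algebra under the
two-parameter quasi-shuffle and diagonal deconcatenation, and that this algebra is
free in characteristic zero. We give a short, self-contained proof. A matrix
composition is read as a finite set with two total preorders. The product then sums
over common extensions, and the bialgebra relation follows because restriction
commutes with concatenation. We also give brief proofs of the quasi-shuffle identity,
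of Chen's identity, and of the completeness of the sums signature as a warping
invariant.
\end{abstract}

\tableofcontents

\section{Introduction}

The iterated sums of a time series are features that do not change under time
warping \cite{DET20}. Their algebra is well understood: they are evaluations of
quasisymmetric functions \cite{Ges84}, they multiply by quasi-shuffles \cite{Hof00},
and they respond to concatenation of the data by deconcatenation of their indices.

Diehl and Schmitz \cite{DS22} carried this theory over to images, where the indices
become matrices. Their central structural result \cite[Theorem~2.11]{DS22} says that
these matrices span a graded, connected, commutative Hopf algebra, gives its
antipode, and asserts that it is a polynomial algebra. The difficult part is the
bialgebra relation, for which one has to know how a quasi-shuffle of two matrices can
fall into diagonal blocks.

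We show that this difficulty disappears once the letters inside a matrix are given
names. The theorem is restated as Theorem~\ref{thm:main}, and its proof uses no
result from the literature.

\bigskip

\textbf{Related work}

We know of three earlier proofs of the bialgebra relation. The original one
\cite[Section~5.3]{DS22} factors both matrices into connected blocks, encodes
surjections by matrices, and classifies the ways in which those split. Its authors ask
in \cite[Section~6]{DS22} whether restriction species could simplify the argument.
Schmitz and Tapia \cite{ST24} give a shorter proof by way of the one-parameter theory.
They also construct explicit free generators from Lyndon words, which is more than the
theorem asserts. Foissy, Malvenuto and Patras \cite{FMP25} treat integer matrices over
$\Q$, that is, the case of one letter. They build a bialgebra on all matrices, show
that deleting zero rows and columns defines a biideal, and identify the graded dual of
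the quotient with the algebra of \cite{DS22}.

Our proof needs no block classification, one-parameter theory, auxiliary bialgebra,
quotient or dual. It consists of one lemma, which restates the two operations, and one
regrouping of a sum. It applies to any number of letters and any commutative ring.

The ideas behind it have a history. In the language of Aguiar and Mahajan
\cite{AM10,AM14}, we take the Hadamard product of two copies of the commutative Hopf
monoid of set compositions, add colours, and apply a Fock functor. Our contribution is
to recognise the algebra of \cite{DS22} in this construction and to reduce the
verification to a few lines that need no species. Matrices of sets are encoded by
pairs of packed words in \cite{DLNTT07}, and pairs of preorders carry other Hopf
structures in \cite{Flo23}. The antipode formula is Takeuchi's \cite{Tak71}. Freeness
is a case of the theorem of Hopf and Leray (see \cite[Theorem~1.7.29]{GR14}), and we
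include the classical argument by derivations instead of quoting the theorem.

\bigskip

\textbf{Notation}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$, and compare pairs of integers
componentwise. The symbol $\K$ stands for a commutative ring with $1$. The free
commutative monoid on the letters $\w1,\dots,\w d$ is $(\Mon,\star,\varepsilon)$.
A \DEF{total preorder} is a transitive relation in which any two elements are
comparable. It divides its underlying set into non-empty, linearly ordered
\DEF{classes} of tied elements.

\subsection{Two dots motivate the proof}

Take a dot marked $\w1$ and a dot marked $\w2$. Vertically, the first is above, level
with, or below the second. Horizontally, it is to the left of, level with, or to the
right of the second. The nine combinations are
\[
\begin{array}{ccc}
\begin{bmatrix}\w1&\varepsilon\\ \varepsilon&\w2\end{bmatrix}&
\begin{bmatrix}\w1\\ \w2\end{bmatrix}&
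\begin{bmatrix}\varepsilon&\w1\\ \w2&\varepsilon\end{bmatrix}\\[4mm]
\begin{bmatrix}\w1&\w2\end{bmatrix}&
\begin{bmatrix}\w1\star\w2\end{bmatrix}&
\begin{bmatrix}\w2&\w1\end{bmatrix}\\[2mm]
\begin{bmatrix}\varepsilon&\w2\\ \w1&\varepsilon\end{bmatrix}&
\begin{bmatrix}\w2\\ \w1\end{bmatrix}&
\begin{bmatrix}\w2&\varepsilon\\ \varepsilon&\w1\end{bmatrix}
\end{array}
\]
and their sum is the two-parameter quasi-shuffle of $[\w1]$ and $[\w2]$. A term is
block diagonal precisely when one dot comes strictly first in both directions. We
shall see that this picture describes every product and every coproduct.

Section~\ref{sec:statements} contains the definitions and statements. The main theorem
is proved in Sections~\ref{sec:conf}--\ref{sec:free}. The results on signatures are
proved in Section~\ref{sec:sigproofs} and are not needed for it.

\section{Matrix compositions and the sums signature}\label{sec:statements}

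The definitions and theorems of this section are those of \cite{DS22}, with weaker
hypotheses in some places.

A \DEF{matrix composition} is a matrix over $\Mon$ in which every row and every column
has an entry different from $\varepsilon$. The $0\times0$ matrix $\ec$ is allowed. Let
$\Cmp$ be the set of matrix compositions and $H$ the free $\K$-module with basis
$\Cmp$. We grade $H$ by \DEF{weight}, the number of letters in a matrix counted with
multiplicity. Only $\ec$ has weight zero, so the grading is connected.

Let $\diag(\ba,\bb)$ be the block matrix with $\ba$ at the upper left, $\bb$ at the
lower right and $\varepsilon$ elsewhere. This operation is associative with neutral
element $\ec$. A composition other than $\ec$ is \DEF{connected} if it is not of the
form $\diag(\ba,\bb)$ with $\ba,\bb\neq\ec$.

\subsection{The Hopf algebra of matrix compositions}

Let $\qSh(m,s;j)$ be the set of surjections $\{1,\dots,m+s\}\to\{1,\dots,j\}$ that are
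strictly increasing on $\{1,\dots,m\}$ and on $\{m+1,\dots,m+s\}$.

\begin{definition}
The \DEF{two-parameter quasi-shuffle} is the bilinear product on $H$ which has unit
$\ec$ and is given, for non-empty $\ba$ of size $m\times n$ and $\bb$ of size
$s\times t$, by
\[
\ba\qs\bb:=\sum_{j,k}\ \sum_{\substack{p\in\qSh(m,s;j)\\ q\in\qSh(n,t;k)}}\bc^{p,q},
\qquad
\bc^{p,q}_{x,y}:=\mathop{\bigstar}_{\substack{p(u)=x\\ q(v)=y}}\diag(\ba,\bb)_{u,v}.
\]
The \DEF{deconcatenation coproduct} is the linear map with
\[
\Delta\ba:=\sum_{\diag(\bb,\bc)=\ba}\bb\otimes\bc .
\]
The counit $\epsilon$ takes the coefficient of $\ec$, and the unit map $\eta$ sends
$1$ to $\ec$.
\end{definition}

\begin{theorem}\label{thm:main}~
\begin{enumerate}
\item $(H,\qs,\eta,\Delta,\epsilon)$ is a graded, connected, commutative bialgebra.
\item It is a Hopf algebra. Each $\ba\neq\ec$ is uniquely of the form
$\diag(\bv_1,\dots,\bv_k)$ with connected $\bv_i$, and the antipode is
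\[
A(\ba)=\sum_{0=k_0<\dots<k_\ell=k}(-1)^\ell\,
\diag(\bv_{k_0+1},\dots,\bv_{k_1})\qs\cdots\qs
\diag(\bv_{k_{\ell-1}+1},\dots,\bv_{k_\ell}).
\]
\item If $\K$ is a $\Q$-algebra, then $(H,\qs)$ is a free commutative $\K$-algebra.
\end{enumerate}
\end{theorem}

\subsection{Quasi-shuffle identity and Chen's identity}

For $z\in\K^d$ and $\mu\in\Mon$, let $z^{(\mu)}\in\K$ be the monomial $\mu$ evaluated
at $z$. For $Z:\N^2\to\K^d$ and $\tu\ell,\tu r\in\N_0^2$, the \DEF{sums signature} is
the linear form on $H$ whose value on an $m\times n$ composition is
\[
\langle\Sig_{\tu\ell;\tu r}(Z),\ba\rangle:=
\sum_{\substack{\tu\ell_1<\iota_1<\dots<\iota_m\le\tu r_1\\
\tu\ell_2<\kappa_1<\dots<\kappa_n\le\tu r_2}}\
\prod_{x,y}Z_{\iota_x,\kappa_y}^{(\ba_{x,y})}.
\]
If $Z$ has finite support, $\Sig(Z)$ denotes the same sum without bounds.

\begin{theorem}\label{thm:identities}
Let $Z:\N^2\to\K^d$ and $\ba,\bb\in\Cmp$.
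\begin{enumerate}
\item $\langle\Sig_{\tu\ell;\tu r}(Z),\ba\rangle\,\langle\Sig_{\tu\ell;\tu r}(Z),\bb\rangle
=\langle\Sig_{\tu\ell;\tu r}(Z),\ba\qs\bb\rangle$.
\item Let $\tu\ell\le\tu j\le\tu r$, and suppose that $Z_{\tu i}=0$ unless
$\tu i\le\tu j$ or $\tu i\ge\tu j+(1,1)$. Then
\[
\langle\Sig_{\tu\ell;\tu r}(Z),\ba\rangle=\sum_{\diag(\ba',\ba'')=\ba}
\langle\Sig_{\tu\ell;\tu j}(Z),\ba'\rangle\,\langle\Sig_{\tu j;\tu r}(Z),\ba''\rangle.
\]
\end{enumerate}
\end{theorem}

\subsection{Invariance to warping}

Let $\evZ$ consist of the finitely supported maps $\N^2\to\K^d$, and $\evC$ of the maps
that are constant outside a finite set. The operation $\warp_{a,k}$ doubles the $k$-th
row (for $a=1$) or column (for $a=2$), and shifts the later ones by one place. Let
$\sim$ be the equivalence relation on $\evC$ generated by these operations and by
adding constants. Put
\[
(\delta X)_{i,j}:=X_{i+1,j+1}-X_{i+1,j}-X_{i,j+1}+X_{i,j},
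\qquad
\Psi_{\ba}(X):=\langle\Sig(\delta X),\ba\rangle .
\]
A \DEF{polynomial invariant} is a function $\evC\to\K$ that is constant on the classes
of $\sim$ and agrees on $\evZ$ with a power series of bounded degree in the coordinates
of the entries.

\begin{theorem}\label{thm:complete}
Let $\K$ be an integral domain.
\begin{enumerate}
\item For $X,Y\in\evC$, we have $X\sim Y$ if and only if $\Psi_\ba(X)=\Psi_\ba(Y)$ for
all $\ba\in\Cmp$.
\item If $\K$ is infinite, the polynomial invariants are exactly the linear
combinations of the $\Psi_\ba$.
\end{enumerate}
\end{theorem}

\section{Technical details and proofs}

\subsection{Configurations}\label{sec:conf}

A \DEF{dot} is an element $\sigma$ marked with a letter
$\lambda(\sigma)\in\{\w1,\dots,\w d\}$. Different dots may carry the same letter.

\begin{definition}
A \DEF{configuration} $C$ on a finite set $S$ of dots is a pair of total preorders on
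$S$. The classes of the first are its \DEF{rows}, and those of the second its
\DEF{columns}. Its \DEF{matrix} $[C]$ has at position $(x,y)$ the product of the
letters of all dots that lie in row $x$ and column $y$.
\end{definition}

Classes are non-empty, so $[C]$ is a matrix composition, of weight $|S|$. Every
composition arises in this way: put one dot in each cell for each letter of its entry.
The dots can be chosen disjoint from any given finite set.

\begin{example}
Let $\rho,\sigma,\tau$ carry the letters $\w1,\w2,\w2$. The rows
$\{\rho,\sigma\}<\{\tau\}$ and the columns $\{\rho\}<\{\sigma,\tau\}$ give the matrix
$\left[\begin{smallmatrix}\w1&\w2\\ \varepsilon&\w2\end{smallmatrix}\right]$.
\end{example}

We write $C|_U$ for the restriction of both preorders to those dots of $C$ that lie in
$U$. If $C'$ and $C''$ have disjoint sets of dots, then $\diag(C',C'')$ is the
configuration on the union which keeps the given preorders and puts, in both, all dots
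of $C'$ strictly before all dots of $C''$. Directly from this definition,
\begin{equation}\label{eq:key}
\diag(C',C'')|_U=\diag(C'|_U,C''|_U).
\end{equation}
For $C$ and $D$ on disjoint sets $S$ and $T$, let $\Ext(C,D)$ be the set of all
configurations $E$ on $S\cup T$ with $E|_S=C$ and $E|_T=D$. Equality of configurations
always means the same dots and the same preorders.

\begin{lemma}\label{lem:dictionary}
For configurations $C$ and $D$ on disjoint sets,
\begin{align}
[C]\qs[D]&=\sum_{E\in\Ext(C,D)}[E],\label{eq:prod}\\
\Delta[C]&=\sum_{\diag(C',C'')=C}[C']\otimes[C''].\label{eq:coprod}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{eq:prod} is clear if $C$ or $D$ is empty. Otherwise, number the $m$ rows
of $C$ and then the $s$ rows of $D$ by $1,\dots,m+s$. A common extension of the two row
preorders with $j$ classes is specified by the number $p(u)$ of the class that contains
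row $u$. The only conditions on $p$ are that it hits every class and is strictly
increasing on the rows of $C$ and on those of $D$. This says $p\in\qSh(m,s;j)$. The
column preorder is specified independently, in the same way, by some $q$. Cell $(x,y)$
of the resulting $E$ collects the dots from the cells $(u,v)$ of $\diag(C,D)$ with
$p(u)=x$ and $q(v)=y$. Hence $[E]=\bc^{p,q}$.

If $C=\diag(C',C'')$, then $[C]=\diag([C'],[C''])$. Conversely, if
$[C]=\diag(\bb,\bc)$, then every dot lies in one of the two diagonal blocks, because a
cell with entry $\varepsilon$ holds no dot. Restricting $C$ to these blocks gives the
unique decomposition with $[C']=\bb$ and $[C'']=\bc$. So the decompositions of $C$ and
of $[C]$ are in bijection, which proves \eqref{eq:coprod}.
\end{proof}

\subsection{Bialgebra structure}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
By \eqref{eq:prod} the product takes values in $H$ and is commutative. It is
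associative, since both bracketings of $[C_1]\qs[C_2]\qs[C_3]$ are the sum of $[E]$ over
all $E$ on the union that restrict to $C_1$, $C_2$ and $C_3$. The coproduct is
coassociative with counit $\epsilon$, since $\diag$ is associative with neutral element
$\ec$. Both operations preserve the total number of dots, so they are graded. In
particular $\epsilon$ is multiplicative and $\Delta\ec=\ec\otimes\ec$.

Let $C$ and $D$ be configurations on disjoint sets $S$ and $T$. By
Lemma~\ref{lem:dictionary}, $\Delta([C]\qs[D])$ is the sum of $[E']\otimes[E'']$ over
all pairs with $\diag(E',E'')\in\Ext(C,D)$. By \eqref{eq:key}, this condition reads
\[
\diag(E'|_S,E''|_S)=C,\qquad \diag(E'|_T,E''|_T)=D .
\]
Grouping the pairs by these four restrictions, we get
\[
\Delta([C]\qs[D])
=\sum_{\substack{\diag(C',C'')=C\\ \diag(D',D'')=D}}\ \
\sum_{\substack{E'\in\Ext(C',D')\\ E''\in\Ext(C'',D'')}}[E']\otimes[E'']
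=\Delta[C]\qs\Delta[D],
\]
where the last step is Lemma~\ref{lem:dictionary} again, and $\qs$ acts factorwise on
$H\otimes H$.
\end{proof}

\subsection{Antipode and freeness}\label{sec:free}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Put $A(\ec):=\ec$, and for $\ba\neq\ec$ put
\[
A(\ba):=\sum_{\ell\ge1}(-1)^\ell
\sum_{\substack{\diag(\ba_1,\dots,\ba_\ell)=\ba\\ \ba_1,\dots,\ba_\ell\neq\ec}}
\ba_1\qs\cdots\qs\ba_\ell .
\]
Splitting off the first factor, or the last, shows for $\ba\ne\ec$ that
\[
\sum_{\diag(\bb,\bc)=\ba}\bb\qs A(\bc)=0=\sum_{\diag(\bb,\bc)=\ba}A(\bb)\qs\bc .
\]
Hence $A$ is the antipode.

It remains to list the factorizations of $\ba=[C]$. Call a set of dots a \DEF{cut} if
it precedes its complement strictly in both preorders. Cuts are initial segments of the
total row preorder, so they form a chain $\emptyset=U_0\subsetneq\dots\subsetneq U_k$.
By the bijection in the proof of Lemma~\ref{lem:dictionary}, factorizations of $\ba$
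into non-empty compositions correspond to subchains from $U_0$ to $U_k$. A factor is
connected exactly when its two cuts are consecutive. So the full chain gives the only
factorization into connected compositions, and all others arise by grouping
neighbouring factors. This is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
By extension of scalars we may assume $\K=\Q$. Let $I$ be the span of all $\ba\qs\bb$
with $\ba,\bb\ne\ec$, and choose a set $G$ of non-empty compositions with
\[
H=\Q\ec\oplus\Q G\oplus I .
\]
The three summands are graded, so $G$ generates $H$ by induction on the weight.

Suppose that $P(\bg_1,\dots,\bg_r)=0$ for distinct $\bg_i\in G$ and a non-zero
polynomial $P(t_1,\dots,t_r)$. Take such a relation of least total degree. We may
assume that every $t_i$ occurs in $P$ and that $\bg_r$ has the largest weight among the
$\bg_i$. Let $\xi:H\to\Q$ take the coefficient of $\bg_r$ in the decomposition above.
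Since $\xi$ vanishes on $\ec$ and on $I$,
\[
\xi(x\qs y)=\xi(x)\epsilon(y)+\epsilon(x)\xi(y).
\]
As $\Delta$ is multiplicative, $\partial:=(\id\otimes\xi)\circ\Delta$ is therefore a
derivation of $H$. Moreover $\xi$ vanishes in weights below that of $\bg_r$, so only
the term $\ec\otimes\bg_i$ of $\Delta\bg_i$ contributes to $\partial\bg_i$. Thus
$\partial\bg_r=\ec$, and $\partial\bg_i=0$ for $i<r$. Applying $\partial$ to the
relation gives
\[
\frac{\partial P}{\partial t_r}(\bg_1,\dots,\bg_r)=0 .
\]
In characteristic zero this is a non-zero relation of smaller degree, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Signature properties}\label{sec:sigproofs}

\begin{proof}[Proof of Theorem~\ref{thm:identities}]
A map $f:S\to\N^2$ \DEF{induces} a configuration on $S$, by comparing first coordinates
for the rows and second coordinates for the columns. A map inducing $C$ is the same as
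a pair of chains $\iota,\kappa$ in the definition of the signature. So
\[
\langle\Sig_{\tu\ell;\tu r}(Z),[C]\rangle
=\sum_{f\text{ induces }C}\ \prod_{\sigma\in S}Z_{f(\sigma)}^{(\lambda(\sigma))},
\]
where $f$ takes values in the box $\tu\ell+(1,1)\le\tu i\le\tu r$.

A map inducing $C$ together with a map inducing $D$ is a single map inducing some
$E\in\Ext(C,D)$. With \eqref{eq:prod} this gives part 1.

In part 2, only maps with values in the two diagonal blocks contribute. Such a map is a
pair of maps $f',f''$ from complementary subsets of $S$ to the two blocks. It induces
$\diag(C',C'')$, where $f'$ induces $C'$ and $f''$ induces $C''$. Now apply
\eqref{eq:coprod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
We first pass from warping to inserting zeros. Let $\Zero_{a,k}$ insert a zero row or
column at position $k$, and let $(\varsigma Z)_{\tu i}:=\sum_{\tu j\ge\tu i}Z_{\tu j}$.
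By telescoping, $\delta$ and $\varsigma$ are mutually inverse on $\evZ$. Also $\delta$
kills constants, and $\evC$ is the direct sum of $\evZ$ and the constants. Two equal
neighbouring lines have difference zero, so
\[
\delta\circ\warp_{a,k}=\Zero_{a,k}\circ\delta .
\]
Hence $X\sim Y$ if and only if $\delta X$ and $\delta Y$ are equivalent under insertion
of zero lines. This means $\pack(\delta X)=\pack(\delta Y)$, where $\pack(Z)$ is the
finite matrix left after deleting all zero rows and columns of $Z$.

\emph{Part 1.} A chain that meets a zero line of $Z$ contributes nothing to $\Sig(Z)$,
because a composition has no $\varepsilon$-line. So $\Sig(Z)=\Sig(\pack Z)$, where
finite matrices are padded with zeros. This proves that each $\Psi_\ba$ is invariant.

Conversely, let $P$ and $Q$ be finite matrices without zero lines such that
$\Sig(P)=\Sig(Q)$. Replace each non-zero entry of $P$ by the letter of one of its
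non-zero coordinates, and each zero entry by $\varepsilon$. We get a composition $\ba$
of the size of $P$, and $\langle\Sig(P),\ba\rangle$ is a single non-zero monomial
$P^{\ba}$. So $\langle\Sig(Q),\ba\rangle\neq0$, and $Q$ has at least as many rows and
columns as $P$. By symmetry the sizes agree, and then $Q^\ba=P^\ba$. Multiplying the
entry $\ba_{x,y}$ by any letter $\w j$ gives another composition of that size, whence
$P^\ba P_{x,y}^{(\w j)}=Q^\ba Q_{x,y}^{(\w j)}$. Cancelling $P^\ba$ yields $P=Q$.

\emph{Part 2.} Monomials in the coordinates of $Z$ are the products
$Z^u=\prod_{\tu i}Z_{\tu i}^{(u_{\tu i})}$, where $u:\N^2\to\Mon$ equals $\varepsilon$
almost everywhere. We apply $\Zero_{a,k}$ and $\pack$ to $u$ with $\varepsilon$ in the
role of zero. In this notation
\begin{equation}\label{eq:monomial}
\langle\Sig(Z),\ba\rangle=\sum_{\pack u=\ba}Z^u .
\end{equation}
Each $Z_{\tu j}$ occurs in only finitely many entries of $\delta Z$ and of
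$\varsigma Z$. So composing a power series of bounded degree with either linear map
gives another such series. In particular each $\Psi_\ba$ is a polynomial invariant.

Let $\psi$ be any polynomial invariant, and write $\psi(\varsigma Z)=\sum_u g_uZ^u$
with bounded degree. This function of $Z\in\evZ$ is unchanged by $\Zero_{a,k}$, so
\[
\sum_u g_uZ^u=\sum_u g_u\,(\Zero_{a,k}Z)^u=\sum_u g_{\Zero_{a,k}u}\,Z^u .
\]
For $Z$ supported in a fixed finite box, both sides are polynomials. As $\K$ is an
infinite domain, their coefficients agree. Thus $g_u$ depends only on $\pack u$. Only
finitely many compositions have weight below a given bound, so by \eqref{eq:monomial}
the function $\psi\circ\varsigma$ is a finite linear combination of signature
coefficients. Finally $X-\varsigma\delta X$ is constant, so
$\psi(X)=(\psi\circ\varsigma)(\delta X)$ is the same combination of the $\Psi_\ba(X)$.
\end{proof}

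\section{Conclusions and outlook}

The Hopf algebra of matrix compositions rests on two formulas, \eqref{eq:prod} and
\eqref{eq:coprod}, and their compatibility is the identity \eqref{eq:key}. We close
with three comments.

\begin{itemize}
\item The proof of Theorem~\ref{thm:main} does not use that there are exactly two
preorders. With any positive number of them, it proves the theorem for arrays with that
many axes and no $\varepsilon$-slice, multiplied with one quasi-shuffle surjection per
axis. This is the simplification for higher dimensions asked for in
\cite[Section~6]{DS22}. One preorder gives the quasi-shuffle Hopf algebra of
\cite{Hof00} on the alphabet $\Mon\setminus\{\varepsilon\}$.

\item If $\Ext(C,D)$ is cut down to the extensions that tie no dot of $C$ with a dot of
$D$ in either preorder, then \eqref{eq:prod} becomes the two-parameter shuffle studied
in \cite{ST24}. A configuration $\diag(E',E'')$ has such a tie exactly when $E'$ or
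$E''$ has one, so the same proof applies to that product.

\item Our freeness argument shows that any set of compositions forming a basis modulo
$\Q\ec\oplus I$ generates freely, but it does not name one. The Lyndon words of
\cite{ST24} do. \emph{Is there a generating set with a direct description in terms of
the two preorders?}
\end{itemize}

\end{document}
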